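\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{cor*}{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
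\DeclareMathOperator{\len}{length}

\title{A conductor formula for unirational algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the determinant of the Lie algebra of the N\'eron model of a
commutative unirational group changes under an arbitrary finite separable
extension of a complete discrete valuation field of characteristic $p$ with
perfect residue field. The change is one half of the change in the Artin
conductor of the maximal torus, plus one half of the different for each
unipotent dimension. This extends the formula of Chai, Yu and de Shalit for
tori, and shows that the tame base change conductor of a unirational group is
half of its unipotent rank. We then prove that the formula characterizes
unirational groups. Over a projective curve, we obtain an upper bound for the
degree of the Lie algebra of the N\'eron model of any commutative affine group,
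which is attained over all separable coverings exactly when the group is
unirational.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a complete discrete valuation field of characteristic $p>0$ with
algebraically closed residue field. A smooth connected commutative algebraic
group $G$ over $K$ has a N\'eron (lft) model $\cN(G)$ if and only if it is
\emph{wound}, that is, contains no copy of $\Ga$. For a finite separable
extension $L/K$, the integer
\[
  \ell_{L/K}(G)
  =\len_{\cO_L}\frac{\Lie\cN(G_L)}{\Lie\cN(G)\otimes_{\cO_K}\cO_L}
\]
measures the failure of the N\'eron model to commute with base change. If $G$ is
semiabelian, then $\ell_{L/K}(G)/[L:K]$ is independent of $L$ for large $L$, and
its value is Chai's base change conductor $c(G)$ \cite{Cha00}. For a torus $T$,
Chai, Yu and de Shalit \cite{CY01} proved that $c(T)=a(T)/2$, where $a(T)$ is the
Artin conductor of the rational character module. Halle and Nicaise \cite{HN16}
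deduced that the tame base change conductor of $T$, which is the sum of the jumps
of Edixhoven's filtration, is half of the unipotent rank of $T$.

Over a perfect field, tori are the only wound commutative unirational groups.
Over $K$ there are many others, for instance $\Res_{K^{1/p}/K}\Gm$, its unipotent
quotient $(\Res_{K^{1/p}/K}\Gm)/\Gm$, and the twists of powers of the latter by
wildly ramified mod $p$ Galois representations. Overkamp and Vanni \cite{OV26}
proved that the jumps and the motivic zeta function of any wound commutative
unirational group are rational. To our knowledge, the two formulas above have
remained confined to tori. As pointed out in \cite[Section 7.3]{OV26}, the
argument of Halle and Nicaise does not carry over, because Chai's conductor is
not defined for unipotent groups. We show that the obstruction to defining it is
exactly the different. Write $\delta_{L/K}$ for the valuation in $L$ of the
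different of $L/K$.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a wound commutative unirational group over $K$, with maximal torus
$T$, and let $w=\dim G-\dim T$. For every finite separable extension $L/K$, we
have
\[
  2\,\ell_{L/K}(G)=[L:K]\,a(T)-a(T_L)+w\,\delta_{L/K}.
\]
\end{introthm}

No tameness is assumed, either of $G$ or of $L/K$. Subtracting
$w\,\delta_{L/K}/2$ from $\ell_{L/K}$ gives a base change conductor for all
extensions of abelian varieties by such groups (Corollary \ref{cor:chai}). For
tame extensions, let $K(d)$ be the extension of degree $d$ prime to $p$, and let
the unipotent rank $u(G)$ be the codimension of the maximal split subtorus of
$G$.

\begin{cor*}[Corollary \ref{cor:tame}]
We have $2\,\ell_{K(d)/K}(G)=d\,u(G)-u(G_{K(d)})$. In particular, the tame base
change conductor of $G$ is $u(G)/2$.
\end{cor*}

Both statements fail for general wound groups (Example \ref{ex:failure}). In
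fact, the unirational groups form the largest class of wound affine groups,
stable under powers and separable twists, for which the formula holds:

\begin{introthm}[Theorem \ref{thm:converse}]\label{thm:B}
A smooth connected wound commutative affine group $G$ over $K$ is unirational if
and only if the formula of Theorem \ref{thm:A} holds for all separable forms of
all powers of $G$.
\end{introthm}

Over a projective curve, the formula becomes the case of equality in a general
inequality, and the criterion no longer requires twists:

\begin{introthm}[Theorem \ref{thm:global}]\label{thm:C}
Let $X$ be a smooth projective connected curve of genus $g$ over an
algebraically closed field of characteristic $p$. Let $G$ be a smooth connected
wound commutative affine group over its function field, with $T$ and $w$ as
above. Then
\[
  \deg\Lie\cN(G)\le w\,(g-1)-\frac12\sum_{v}a_v(T),
\]
where $v$ runs over the closed points of $X$. The group $G$ is unirational if and
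only if equality holds over every finite separable extension of the function
field.
\end{introthm}

The proofs rest on the multiplicativity of $\det\Lie\cN(G)$ in exact sequences
that are exact on rational points. This comes from a theorem of Liu, Lorenzini
and Raynaud \cite{LLR04}, used in the way Overkamp and Suzuki \cite{OS23a} use it
to prove Chai's conjecture. Together with \cite{CY01}, it reduces Theorem
\ref{thm:A} to a hypersurface in $\Ga^m$ defined by a $p$-polynomial $P$. The main
new point is Proposition \ref{prop:lattice}. When $P$ is surjective on $K$-points,
the N\'eron lattice can be measured on arbitrarily large balls, where only the
principal part of $P$ is visible. It is therefore the determinant of a
\emph{linear} map between Frobenius pushforwards, and its behavior under base
change is that of a Wronskian. The comparison of a $p$-polynomial with its
principal part on large balls goes back to Oesterl\'e \cite{Oes84}; see also
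\cite{DK02}. The relation between unirationality and surjectivity of the principal
part is due to Rosengarten \cite{Ros24}. We prove the parts of this relation that
Theorem \ref{thm:A} needs, and quote \cite{Ros24} only for the ``if'' directions of
Theorems \ref{thm:B} and \ref{thm:C}.

\section{N\'eron lattices in exact sequences}\label{sec:exact}

We will first express the failure of multiplicativity of $\det\Lie\cN$ in terms
of rational points.

Let $k$ be an algebraically closed field of characteristic $p>0$. Except in
Section \ref{sec:global}, we set $K=k((t))$ and $\cO=k[[t]]$, and we fix an
absolute value on $K$. A \emph{ball} is a subgroup $t^n\cO$ of $K$. A finite
separable extension of $K$ has the form $L=k((s))$, and
$\delta_{L/K}=v_L(dt/ds)$. For two $\cO$-lattices $M$, $M'$ in the same vector
space, we write $[M:M']=\len(M/M'')-\len(M'/M'')$, where $M''$ is any lattice
contained in both.

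A \emph{$K$-group} will mean a smooth connected commutative algebraic group over
$K$. Woundness is insensitive to separable field extensions
\cite[Appendix B.3]{CGP15}. A wound $K$-group $G$ has a N\'eron lft model $\cN(G)$,
which is of finite type if $G$ is unipotent
\cite[Section 10.2, Theorems 1 and 2]{BLR90}. Its group of components is finitely
generated \cite[Proposition 3.5]{HN11}.

\begin{defi}
The \emph{N\'eron lattice} of a wound $K$-group $G$ is
\[
  \lambda(G)=\det\nolimits_{\cO}\Lie\cN(G)\subset\det\nolimits_K\Lie G.
\]
For an exact sequence $E\colon 0\to G'\to G\to G''\to0$ of wound $K$-groups, we set
$\varepsilon(E)=[\lambda(G')\otimes\lambda(G''):\lambda(G)]$.
\end{defi}

Thus $\ell_{L/K}(G)=[\lambda(G_L):\lambda(G)\otimes\cO_L]$. For a tower $L'/L/K$ of
finite separable extensions, it follows that
\begin{gather}
  \ell_{L'/K}(G)=[L':L]\,\ell_{L/K}(G)+\ell_{L'/L}(G_L),\label{eq:tower}\\
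  \ell_{L/K}(G')+\ell_{L/K}(G'')-\ell_{L/K}(G)
  =\varepsilon(E_L)-[L:K]\,\varepsilon(E).\label{eq:defect}
\end{gather}

We will use the following theorem.

\begin{thm}[{\cite[Theorems 2.1 and 2.10]{LLR04}, \cite[Section 2.2]{OS23a}}]
\label{thm:LLR}
Let $\cG_1\to\cG_2\to\cG_3$ be a complex of smooth separated commutative group
schemes of finite type over $\cO$ whose generic fiber is a short exact sequence.
The cohomology groups of $\cG_1(\cO)\to\cG_2(\cO)\to\cG_3(\cO)\to0$ at the second
and third terms are the groups of $k$-points of smooth algebraic groups $D_2$ and
$D_3$ over $k$. The group $D_3$ is the cokernel of the map of algebraic groups
$\cG_2(\cO/t^n)\to\cG_3(\cO/t^n)$ for any large $n$. We have
\[
  [\det\Lie\cG_1\otimes\det\Lie\cG_3:\det\Lie\cG_2]=\dim D_3-\dim D_2.
\]
\end{thm}

The next statement and its proof are those of \cite[Section 2.3]{OS23a}, where the
groups are semiabelian; see also \cite[Section 7.3]{OV26}. For tori, the equality
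$\lambda(G)=\lambda(G')\otimes\lambda(G'')$ is stated in this form in \cite{MS25}.

\begin{prop}\label{prop:mult}
We have $\varepsilon(E)\ge0$, with equality if and only if the cokernel of
$G(K)\to G''(K)$ is finitely generated. In particular, $\varepsilon(E)=0$ if
$H^1(K,G')=0$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:LLR} to the identity components of the three N\'eron models.
Their $\cO$-points form a subcomplex of $G'(K)\to G(K)\to G''(K)$ with finitely
generated quotients. Hence $D_2(k)$ is finitely generated, and $D_3(k)$ is finitely
generated if and only if the cokernel in question is. Since $k$ is algebraically
closed, a commutative algebraic group over $k$ has a finitely generated group of
points if and only if it has dimension zero.
\end{proof}

\section{Principal parts of $p$-polynomials}\label{sec:principal}

We will attach a linear map to an equation of a wound group killed by $p$, and
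relate it to the torsors under that group.

Let $U\ne0$ be a wound affine $K$-group killed by $p$. By
\cite[Proposition B.1.13 and Lemma B.1.7]{CGP15}, there is an exact sequence
\begin{equation}\label{eq:P}
  0\to U\to\Ga^m\xrightarrow{P}\Ga\to0,
  \qquad
  P(x)=\sum_{j=1}^m\sum_{i=0}^{n_j}a_{ji}\,x_j^{p^i},
\end{equation}
where $P$ has nonzero linear part, the coefficients $c_j=a_{jn_j}$ are nonzero, and
the \emph{principal part} $\Ptop(x)=\sum_jc_jx_j^{p^{n_j}}$ is injective on $K^m$. We
call such a $P$ an \emph{equation} of $U$. We have $\dim U=m-1$ and
$H^1(K,U)=K/P(K^m)$.

Choose $N\ge1$ with $N\ge n_j$ for all $j$, and put $q=p^N$ and $q_j=p^{N-n_j}$.

\begin{defi}
The \emph{linearized principal part} of $P$ is the $K$-linear map
\[
  \Theta\colon V=\bigoplus_{j=1}^mK^{1/q_j}\longrightarrow W=K^{1/q},
  \qquad
  (y_j)_j\longmapsto\sum_jc_j^{1/q}y_j.
\]
\end{defi}

If $\pi\colon V\to K^m$ denotes the additive bijection $(y_j)\mapsto(y_j^{q_j})$, then
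\begin{equation}\label{eq:theta}
  \Ptop(\pi(y))=\Theta(y)^q.
\end{equation}
Hence $\Theta$ is injective, and it is bijective if and only if $\sum_jq_j=q$. For a
finite separable extension $L/K$, we have $K^{1/q}\otimes_KL=L^{1/q}$. So $P$ is also
an equation of $U_L$, with linearized principal part $\Theta\otimes L$.

Quotients of lattices are finite-dimensional $k$-vector spaces, and we regard them
as algebraic groups over $k$. The maps $P$ and $\pi$ are given on Laurent
coefficients by additive polynomials. They therefore induce homomorphisms of
algebraic groups between such quotients.

\begin{prop}\label{prop:estimates}\mbox{}
\begin{enumerate}
\item\label{it:est}
There is a constant $c$ such that
$|P(x)-\Ptop(x)|\le c\max(1,|\Ptop(x)|^{1/p})$ for all $x\in K^m$.
\item\label{it:large}
There is a ball $\Lambda_1$ such that, for every ball $\Lambda\supset\Lambda_1$, the
subsets $P^{-1}(\Lambda)$ and $\Ptop^{-1}(\Lambda)$ of $K^m$ are equal and bounded.
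For $x\notin P^{-1}(\Lambda_1)$, we have $|P(x)-\Ptop(x)|<|\Ptop(x)|$.
\item\label{it:closed}
The subgroup $P(K^m)$ contains a ball. For any balls $\Lambda\subset\Lambda'$, the
image of $(P(K^m)+\Lambda)\cap\Lambda'$ in $\Lambda'/\Lambda$ is Zariski closed.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:est}
Put $\|x\|=\max_j|x_j|^{p^{n_j}}$. As $\Theta$ is an injective linear map of
finite-dimensional spaces over a complete field, \eqref{eq:theta} shows that $\|x\|$
is at most a constant times $|\Ptop(x)|$. It remains to note that
$|x_j|^{p^i}\le\max(1,\|x\|^{1/p})$ for $i<n_j$.

\eqref{it:large}
Take $\Lambda_1$ of radius $r_1\ge1$ with $c\,r_1^{1/p}<r_1$. If $|\Ptop(x)|\le r_1$,
then $|P(x)|\le r_1$ by \eqref{it:est}. Otherwise $|P(x)-\Ptop(x)|<|\Ptop(x)|$, and so
$|P(x)|=|\Ptop(x)|$. Boundedness follows from the estimate of $\|x\|$ above.

\eqref{it:closed}
The first assertion follows from Hensel's lemma, since $P$ has nonzero linear part.
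For the second, choose lattices $A\subset A'$ in $K^m$ with $P(A)\subset\Lambda$ and
$P^{-1}(\Lambda')\subset A'$, and a ball $\Lambda''$ containing $\Lambda'$ and $P(A')$.
The set in question is the intersection of $\Lambda'/\Lambda$ with the image of the
homomorphism of algebraic groups $A'/A\to\Lambda''/\Lambda$.
\end{proof}

\begin{prop}\label{prop:surj}
The following conditions are equivalent:
\begin{enumerate}
\item\label{it:bij} $\Theta$ is bijective.
\item\label{it:onto} $P(K^m)=K$, that is, $H^1(K,U)=0$.
\item\label{it:cobounded} $P(K^m)+\Lambda=K$ for some ball $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
That \eqref{it:bij} implies \eqref{it:onto} is Proposition \ref{prop:appendix}, and
\eqref{it:onto} trivially implies \eqref{it:cobounded}. Assume \eqref{it:cobounded}
and let $y\in K^\times$. For each $n$, choose $x_n\in K^m$ with
$t^{-qn}y-P(x_n)\in\Lambda$. For large $n$, Proposition \ref{prop:estimates} gives
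$|\Ptop(x_n)|=|t^{-qn}y|$ and
\[
  |t^{-qn}y-\Ptop(x_n)|\le c\,|t^{-qn}y|^{1/p}.
\]
Hence $t^{qn}\Ptop(x_n)$ tends to $y$. By \eqref{eq:theta}, the set $\Ptop(K^m)$ is a
closed $K^q$-subspace of $K$, so it contains $y$.
\end{proof}

In general, a bounded family of torsors is split by a single separable extension:

\begin{prop}\label{prop:kill}
Let $r>0$. There are a finite separable extension $L/K$ and a polynomial map
$\sigma\colon\mathbf{A}^1_L\to\mathbf{A}^m_L$ such that, for every finite extension
$L'/L$, the map $P\circ\sigma$ is a bijection of $\{y\in L'\mid|y|\le r\}$ onto itself.
\end{prop}

\begin{proof}
Over an algebraic closure $\overline K$, the group $U$ is a successive extension of
copies of $\Ga$. So the $U$-torsor $P\colon\mathbf{A}^m\to\mathbf{A}^1$ has a section
over $\overline K$. The separable closure of $K$ is dense in $\overline K$. Replacing
the coefficients of the section by close enough separable elements, we obtain
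$\sigma$ such that $h=P\circ\sigma-\mathrm{id}$ satisfies $|h(y)|\le r$ and
$|h(y)-h(y')|\le|y-y'|/2$ whenever $|y|,|y'|\le r$. The contraction principle gives
the result.
\end{proof}

\section{Torsors under unirational groups}\label{sec:torsors}

We will break a wound affine group into a torus and groups killed by $p$, and show
that for a unirational group every piece has bijective $\Theta$.

Let $G$ be a wound affine $K$-group with maximal torus $T$. The unipotent group
$U=G/T$ is wound, since commutative extensions of $\Ga$ by a torus split
\cite[Expos\'e XVII, Th\'eor\`eme 6.1.1]{SGA3}.

\begin{defi}
A \emph{d\'evissage} of $G$ is a filtration $0=U_0\subsetneq\dots\subsetneq U_n=U$ by
$K$-groups such that each $U/U_{i-1}$ is wound and each $U_i/U_{i-1}$ is killed by
$p$, together with an equation $P_i$ of each $U_i/U_{i-1}$. We write $\Theta_i$ for
the linearized principal part of $P_i$.
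\end{defi}

A d\'evissage exists by \cite[Proposition B.3.2]{CGP15}, and it remains a
d\'evissage over any finite separable extension.

\begin{lem}\label{lem:vanishing}
We have $H^i(K,S)=0$ for every torus $S$ and $i\ge1$. We have
$H^2_{\mathrm{fppf}}(K,H)=0$ for every commutative affine group scheme $H$ of finite
type over $K$.
\end{lem}

\begin{proof}
All finite extensions of $K$ have trivial Brauer group, which gives the first
assertion by \cite[Chapter X, Section 7]{Ser79}. The group scheme $H$ is a successive
extension of a group of multiplicative type and of closed subgroup schemes of $\Ga$
\cite[Chapter IV, Sections 2 and 3]{DG70}. The former is the kernel of a surjection of
tori. Each of the latter is $\Ga$ or the kernel of a surjection $\Ga\to\Ga$.
\end{proof}

\begin{lem}\label{lem:bounded}
For each $i$, the kernel of $H^1(K,U_i/U_{i-1})\to H^1(K,U/U_{i-1})$ is contained in
the image of a ball under $K\to K/P_i(K^m)=H^1(K,U_i/U_{i-1})$.
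\end{lem}

\begin{proof}
The scheme $U/U_i$ is affine. Hence the $U_i/U_{i-1}$-torsor $U/U_{i-1}\to U/U_i$ is the
pullback of $P_i$ along a regular function $f$ on $U/U_i$. The kernel in question is
the image of the connecting map, which consists of the classes of the values of $f$
on $(U/U_i)(K)$. These values are bounded because $\cN(U/U_i)$ is of finite type.
\end{proof}

\begin{prop}\label{prop:unirational}
Fix a d\'evissage of $G$. The following conditions are equivalent:
\begin{enumerate}
\item\label{it:uni} $G$ is unirational.
\item\label{it:H1} $H^1(K,G)=0$.
\item\label{it:all} Every $\Theta_i$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Assume \eqref{it:uni}. Since $K$ is infinite, $G$ is generated by the images of finitely
many rational maps $\mathbf{P}^1\dashrightarrow G$ sending $\infty$ to $0$. Over
$\overline K$, each of them factors through a homomorphism from a generalized
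Jacobian of $\mathbf{P}^1$ \cite[Chapter V]{Ser88}. We may enlarge the modulus so that
it is defined over $K$. The homomorphism is then defined over $K$, because the curve
generates its generalized Jacobian. Thus $G$ is a quotient of $Q=\Res_{A/K}\Gm$ for
some finite $K$-algebra $A$. As $H^1(K,Q)=0$, Lemma \ref{lem:vanishing} applied to the
kernel of $Q\to G$ gives \eqref{it:H1}.

Assume \eqref{it:H1}. By Lemma \ref{lem:vanishing}, we have $H^1(K,U/U_{i-1})=0$ for all
$i$. By Lemma \ref{lem:bounded}, each $P_i$ satisfies condition \eqref{it:cobounded} of
Proposition \ref{prop:surj}. This gives \eqref{it:all}.

The implication from \eqref{it:all} to \eqref{it:uni} is due to Rosengarten, and holds
over any field $F$ with $[F:F^p]=p$. Namely, by \cite[Sections 5, 6 and 9]{Ros24}, a
group with an equation whose principal part is bijective is permawound, extensions
of permawound groups are permawound, and a commutative permawound group over such a
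field is unirational. So $U$ is unirational. Choose an embedding of $T$ in an induced
torus $S$ and a surjection $S\to T$ such that the composite $T\to T$ is multiplication
by some $n\ge1$. Pushing $G$ out along $T\to S$ gives an $S$-torsor $\widetilde G$ over
$U$. It is generically trivial, so $\widetilde G$ is unirational. It maps onto the
pushout of $G$ along $n\colon T\to T$, and this gives the conclusion when the extension
class of $G$ is divisible by $n$. In general, one argues over a finite separable
splitting field $F'$ of $T$. The torsor $G_{F'}\to U_{F'}$ is generically trivial, so
$G_{F'}$ is unirational. Hence so is $\Res_{F'/F}G_{F'}$, which maps onto $G$ by the trace.
\end{proof}

\section{The N\'eron lattice of a group killed by $p$}\label{sec:lattice}

We will now compute $\lambda(U)$ explicitly. We return to the notation of Section
\ref{sec:principal} and assume that $\Theta$ is bijective. Put
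\[
  V_\cO=\bigoplus_j\cO^{1/q_j}\subset V,\qquad W_\cO=\cO^{1/q}\subset W.
\]
The exact sequence $0\to\Lie U\to K^m\to K\to0$ identifies $\det\Lie U$ with $K$,
compatibly with field extensions.

\begin{prop}\label{prop:lattice}
Under this identification, we have
\[
  [\lambda(U):\cO]=[\Theta^{-1}(W_\cO):V_\cO].
\]
In particular, $\lambda(U)$ depends only on the principal part of $P$.
\end{prop}

\begin{proof}
We view lattices as vector group schemes over $\cO$. As $\cN(U)$ is of finite type,
the inclusion $U\to\Ga^m$ extends to a morphism $\cN(U)\to A=(t^{-a}\cO)^m$ for some $a$.
In particular, $U(K)\subset A$. Choose a ball $\Lambda=t^{-b}\cO$ containing $\Lambda_1$
such that $P$ extends to a morphism $A\to\Lambda$. Apply Theorem \ref{thm:LLR} to
$\cN(U)\to A\to\Lambda$. We have $D_2=0$, so
\begin{equation}\label{eq:first}
  [\lambda(U):\cO]+b-ma=\dim D_3,\qquad D_3(k)=\Lambda/P(A).
\end{equation}

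We compute $\dim D_3$ in a second way. By Proposition
\ref{prop:estimates} \eqref{it:large} and \eqref{eq:theta}, we have
\[
  (P\circ\pi)^{-1}(\Lambda)=(\Ptop\circ\pi)^{-1}(\Lambda)=\Theta^{-1}(t^{-b/q}W_\cO).
\]
This is an $\cO$-lattice $B$ in $V$. It contains the lattice
$\pi^{-1}(A)=\bigoplus_jt^{-a/q_j}\cO^{1/q_j}$. The map $P\circ\pi$ induces a homomorphism
of algebraic groups
\[
  B/\pi^{-1}(A)\longrightarrow D_3.
\]
It is injective on $k$-points because $\Ker P=U(K)$ is contained in $A$. It is surjective
because $P(K^m)=K$ by Proposition \ref{prop:surj}. Therefore
\[
  \dim D_3=[B:\pi^{-1}(A)]=b+[\Theta^{-1}(W_\cO):V_\cO]-ma.
\]
Comparing with \eqref{eq:first}, we get the result.
\end{proof}

The effect of base change on $V_\cO$ and $W_\cO$ is given by the local form of the
classical computation of the determinant of a Frobenius pushforward (compare
\cite[Section 4]{Ray82}):

\begin{lem}\label{lem:wronskian}
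For any power $q$ of $p$ and any finite separable extension $L/K$, we have
\[
  [\cO_L^{1/q}:\cO^{1/q}\otimes_\cO\cO_L]=\frac{q-1}{2}\,\delta_{L/K}
\]
as $\cO_L$-lattices in $L^{1/q}$.
\end{lem}

\begin{proof}
Write $L=k((s))$. The two lattices have bases $(s^{i/q})$ and $(t^{i/q})$, where
$0\le i<q$. Let $\Delta\in L$ be the determinant of the second basis with respect to
the first. Then $\Delta^q$ is the determinant of $(t^i)$ with respect to the basis
$(s^i)$ of $L$ over $L^q$. We compute it in $L\otimes_{L^q}L=L[\xi]/(\xi^q)$, where
$\xi=1\otimes s-s\otimes1$. The element $\eta=1\otimes t-t\otimes1$ is congruent to
$(dt/ds)\,\xi$ modulo $\xi^2$. The bases $(1\otimes s^i)$ and $(\xi^i)$ differ by a
unipotent matrix, and so do $(1\otimes t^i)$ and $(\eta^i)$. The matrix of $(\eta^i)$ in
the basis $(\xi^i)$ is triangular with diagonal entries $(dt/ds)^i$. Hence
$\Delta^q=(dt/ds)^{q(q-1)/2}$.
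\end{proof}

\begin{prop}\label{prop:ptorsion}
For every finite separable extension $L/K$, we have
$2\,\ell_{L/K}(U)=(\dim U)\,\delta_{L/K}$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:lattice} over $K$ and over $L$. With Lemma
\ref{lem:wronskian}, this gives
\[
  2\,\ell_{L/K}(U)=\Bigl((q-1)-\sum_{j=1}^m(q_j-1)\Bigr)\delta_{L/K}.
\]
Since $\sum_jq_j=q$, the factor in parentheses is $m-1=\dim U$.
\end{proof}

\section{The conductor formula}\label{sec:formula}

We will assemble the pieces of a d\'evissage. For a wound affine $K$-group $G$, we
continue to write $T$ for its maximal torus and $w=\dim G-\dim T$.

\begin{thm}\label{thm:main}
Let $G$ be a wound unirational $K$-group. For every finite separable extension $L/K$,
we have
\begin{equation}\label{eq:main}
  2\,\ell_{L/K}(G)=[L:K]\,a(T)-a(T_L)+w\,\delta_{L/K}.
\end{equation}
\end{thm}

\begin{proof}
A unirational group is affine. Fix a d\'evissage of $G$. By Proposition
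\ref{prop:unirational}, every $\Theta_i$ is bijective; this is all that we will use
about $G$. By Proposition \ref{prop:surj} and Lemma \ref{lem:vanishing}, the groups
$U_i/U_{i-1}$ and $T$ have trivial $H^1$ over $K$ and over $L$. Proposition \ref{prop:mult}
and \eqref{eq:defect} then give
\[
  \ell_{L/K}(G)=\ell_{L/K}(T)+\sum_i\ell_{L/K}(U_i/U_{i-1}).
\]
The sum over $i$ is $w\,\delta_{L/K}/2$ by Proposition \ref{prop:ptorsion}. Let $L'/L$ be a
finite separable extension splitting $T$. By the theorem of Chai, Yu and de Shalit
\cite[Theorem on p.~367 and Theorem 12.1]{CY01}, we have
\[
  2\,\ell_{L'/K}(T)=[L':K]\,a(T),\qquad 2\,\ell_{L'/L}(T_L)=[L':L]\,a(T_L).
\]
Hence $2\,\ell_{L/K}(T)=[L:K]\,a(T)-a(T_L)$ by \eqref{eq:tower}.
\end{proof}

\begin{rmk}
The right-hand side of \eqref{eq:main} depends only on $\dim G$ and on the isogeny class
of $T$. The theorem holds for any perfect residue field, with $[L:K]$ replaced by the
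ramification index, since no term changes on passing to the completed maximal
unramified extension \cite[Section 10.1, Proposition 3]{BLR90}. For imperfect residue
fields it fails already for tori \cite{OS23a}.
\end{rmk}

\begin{cor}\label{cor:chai}
Let $0\to G\to H\to A\to0$ be an exact sequence of $K$-groups, with $G$ wound and
unirational and $A$ an abelian variety. Let $L/K$ be a finite separable extension over
which $T$ splits and $A$ has semiabelian reduction. Then
\[
  c(H):=\frac{1}{[L:K]}\Bigl(\ell_{L/K}(H)-\frac w2\,\delta_{L/K}\Bigr)
\]
is independent of $L$, and $c(H)=c(A)+a(T)/2$.
\end{cor}

\begin{proof}
We have $H^1(K,G)=H^1(L,G)=0$ by Proposition \ref{prop:unirational}. Hence
$\ell_{L/K}(H)=\ell_{L/K}(G)+\ell_{L/K}(A)$ by Proposition \ref{prop:mult} and
\eqref{eq:defect}. Now apply Theorem \ref{thm:main}.
\end{proof}

The tame base change conductor $c_{\mathrm{tame}}(G)$ is the limit of $\ell_{K(d)/K}(G)/d$,
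where $d$ runs over the integers prime to $p$ ordered by divisibility. It is the sum
of the jumps of $G$ in $[0,1]$; see \cite{HN16} and \cite[Section 2]{OV26}.

\begin{cor}\label{cor:tame}
Let $G$ be a wound unirational $K$-group. For every $d$ prime to $p$, we have
$2\,\ell_{K(d)/K}(G)=d\,u(G)-u(G_{K(d)})$. Hence $c_{\mathrm{tame}}(G)=u(G)/2$.
\end{cor}

\begin{proof}
The Artin conductor $a(T)$ is the sum of $u(T)$ and the Swan conductor, and the latter
is multiplied by $d$ over $K(d)$. Also $u(G)=u(T)+w$ and $\delta_{K(d)/K}=d-1$.
Substitute these in \eqref{eq:main}.
\end{proof}

\begin{ex}\label{ex:failure}
Let $U$ be the wound group $y^p=x+tx^p$. Write $K(d)=k((s))$ with $t=s^d$, and
$d=p(p-1)a+r$ with $0\le r<p(p-1)$. Note that $p\nmid r$. The substitution
$x=s^{-pa}x'$, $y=s^{-a}y'$ gives the smooth model $y'^p=x'+s^rx'^p$. At a non-integral
point, a comparison of valuations shows that $x'$ has valuation $-r/(p-1)$ and that
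its leading coefficient $\alpha$ satisfies $\alpha+\alpha^p=0$. So the integral points
have finite index. By Theorem \ref{thm:LLR}, this model has the same Lie algebra as the
N\'eron model, namely the lattice spanned by $s^{-a}\partial/\partial y$. Therefore
$\ell_{K(d)/K}(U)=a$ and
\[
  c_{\mathrm{tame}}(U)=\frac1{p(p-1)}.
\]
This is $u(U)/2=1/2$ only for $p=2$, which is the case where $\Theta$ is bijective.
\end{ex}

\section{A converse to the conductor formula}\label{sec:converse}

We will show that the hypothesis of Theorem \ref{thm:main} is necessary once twists are
allowed. A \emph{separable form} of a $K$-group is a $K$-group that becomes isomorphic
to it over a finite separable extension.

\begin{thm}\label{thm:converse}
A wound affine $K$-group $G$ is unirational if and only if \eqref{eq:main} holds for
every separable form of every power of $G$ and every finite separable extension $L/K$.
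\end{thm}

\begin{proof}
Suppose that $G$ is unirational, and let $H$ be a separable form of a power of $G$. The
maps $\Theta_i$ of a d\'evissage of $H$ become bijective over a finite separable
extension, by Proposition \ref{prop:unirational}. So they are bijective, and the proof
of Theorem \ref{thm:main} applies to $H$.

Conversely, suppose that \eqref{eq:main} holds for all these forms. Let $L/K$ be a finite
Galois extension, and consider the exact sequence
\[
  E\colon\quad 0\to G\to\Res_{L/K}G_L\to G''\to0.
\]
Its terms are separable forms of powers of $G$, and it splits over $L$. Hence
$\varepsilon(E_L)=0$, and the maximal tori form an exact sequence. The right-hand side
of \eqref{eq:main} is thus additive along $E$, and \eqref{eq:defect} gives
$\varepsilon(E)=0$. By Proposition \ref{prop:mult} and Shapiro's lemma, the group
\begin{equation}\label{eq:kernel}
  \Ker\bigl(H^1(K,G)\to H^1(L,G)\bigr)
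\end{equation}
is finitely generated.

Fix a d\'evissage of $G$. By Proposition \ref{prop:unirational}, it is enough to show that
every $\Theta_i$ is bijective. If not, let $i$ be the least index for which this fails.
By Proposition \ref{prop:surj} and Lemma \ref{lem:vanishing}, the kernel of
$G\to U/U_{i-1}$ has trivial $H^1$ and $H^2$ over every finite separable extension of $K$.
So we may replace $G$ by $U/U_{i-1}$ in \eqref{eq:kernel}.

Let $\Lambda$ be a ball as in Lemma \ref{lem:bounded}. By Proposition \ref{prop:surj},
there is an element $y\in K$ outside $P_i(K^m)+\Lambda$. The set of $\alpha\in k$ with
$\alpha y\in P_i(K^m)+\Lambda$ is a proper subgroup of $k$. It is Zariski closed by
Proposition \ref{prop:estimates} \eqref{it:closed}, hence finite. By the choice of
$\Lambda$, the image of the line $ky$ under
\[
  K\to H^1(K,U_i/U_{i-1})\to H^1(K,U/U_{i-1})
\]
is therefore an infinite group killed by $p$. By Proposition \ref{prop:kill} with $r=|y|$,
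this image lies in \eqref{eq:kernel} for a suitable $L$. This contradicts finite
generation.
\end{proof}

\section{The degree of the Lie algebra over a curve}\label{sec:global}

We will now sum the local results over the points of a curve. Let $X$ be a smooth
projective connected curve of genus $g$ over $k$. In this section, $K$ is its function
field, and $\cO_v\subset K_v$ are the completions at a closed point $v$. A wound $K$-group
$G$ has a N\'eron lft model $\cN(G)$ over $X$ by \cite{OS23b}, and its formation commutes
with completion \cite[Section 10.1, Proposition 3]{BLR90}. Equations, linearized
principal parts and d\'evissages are defined as before. They are compatible with
finite separable extensions and with passing to $K_v$, since
$K^{1/q}\otimes_KK_v=K_v^{1/q}$.

\begin{prop}\label{prop:global}
Let $U\ne0$ be a wound affine $K$-group killed by $p$, with equation $P$ and linearized
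principal part $\Theta$.
\begin{enumerate}
\item\label{it:eq} If $\Theta$ is bijective, then $\chi(X,\Lie\cN(U))=0$.
\item\label{it:ineq} In general, $\chi(X,\Lie\cN(U))\le0$.
\item\label{it:strict} If $\Theta$ is not bijective, then the inequality is strict for
$U_L$ for some finite Galois extension $L/K$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:eq}
Summing Proposition \ref{prop:lattice} over all $v$, we get
\[
  \deg\Lie\cN(U)=\deg\cO_X^{1/q}-\sum_j\deg\cO_X^{1/q_j}.
\]
The vector bundle $\cO_X^{1/q}$ has rank $q$ and Euler characteristic $1-g$, hence degree
$(q-1)(g-1)$. Since $\sum_jq_j=q$, the right-hand side is $(m-1)(g-1)$. We conclude by
Riemann--Roch.

\eqref{it:ineq}
We first note that $U(K)$ meets every finite-dimensional $k$-subspace of $K^m$ in a finite
set. Indeed, the intersection is a closed subgroup. If it were infinite, it would
contain the image of a nonzero additive polynomial map
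$\alpha\mapsto\sum_ix^{(i)}\alpha^{p^i}$ from $k$, with $x^{(i)}\in K^m$. As $k$ is infinite,
the same polynomial would define a nonzero homomorphism $\Ga\to U$ over $K$. This is
impossible because $U$ is wound.

The identity component $\cN(U)^0$ is of finite type over $X$. Hence, for every
sufficiently large effective divisor $B$ and then every sufficiently large effective
divisor $B'$, the sequence \eqref{eq:P} extends to a complex of group schemes
\[
  \cN(U)^0\to\cV\xrightarrow{P}\cW,\qquad\cV=\cO_X(B)^m,\quad\cW=\cO_X(B'),
\]
with $H^1(X,\cV)=H^1(X,\cW)=0$. Apply Theorem \ref{thm:LLR} at each $v$. The group $D_2(k)$
embeds in the finite group of components of $\cN(U)$ at $v$. Write $D_v$ for the group
$D_3$, so that $D_v(k)=\cW(\cO_v)/P(\cV(\cO_v))$. Outside a finite set of points, the
morphism $\cV\to\cW$ is smooth and surjective, and there $D_v=0$. Summing over $v$ and
using Riemann--Roch, we obtain
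\begin{equation}\label{eq:chi}
  \chi(X,\Lie\cN(U))=h^0(X,\cV)-h^0(X,\cW)+\sum_v\dim D_v.
\end{equation}

We claim that $H^0(X,\cW)\to\prod_vD_v$ is surjective. Let $I\subset\cW$ be the image of
$\cV$ as a sheaf on the small \'etale site of $X$. The $p$-cohomological dimension of $X$
is at most $1$ \cite[Expos\'e X, Section 5]{SGA4}. So $H^1(X,I)$ is a quotient of
$H^1(X,\cV)=0$, and $H^0(X,\cW)$ maps onto $H^0(X,\cW/I)$. The sheaf $\cW/I$ has finite
support, and its stalk at $v$ maps onto $D_v(k)$ because $P(\cV(\cO_v))$ is open. This
proves the claim.

Let $Y$ be the kernel of $H^0(X,\cW)\to\prod_vD_v$. It contains the closed subgroup
$P(H^0(X,\cV))$, which has dimension $h^0(X,\cV)$ by the first paragraph. Hence
\eqref{eq:chi} becomes
\begin{equation}\label{eq:sha}
  \chi(X,\Lie\cN(U))=-\dim\bigl(Y/P(H^0(X,\cV))\bigr)\le0.
\end{equation}

\eqref{it:strict}
By Propositions \ref{prop:estimates} and \ref{prop:surj}, the subgroup $P(K_v^m)$ of $K_v$
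is open and proper for any $v$. So there is an element $y\in K$ outside $P(K^m)$. Let $S$
be a finite set of points outside which $y$ and the coefficients of $P$ are integral and
some linear coefficient of $P$ is a unit. For each $v\in S$, apply Proposition
\ref{prop:kill} over $K_v$ with $r=|y|_v$. By Krasner's lemma, there is a finite Galois
extension $L/K$ whose completions above each $v\in S$ contain the resulting extension of
$K_v$. Let $X'$ be the corresponding curve. At a point $v'$ of $X'$ above $S$, the line $ky$
lies in the image under $P$ of a bounded subset of $L_{v'}^m$. At the other points, it
lies in $\cO_{v'}=P(\cO_{v'}^m)$. We can therefore choose $\cV$ and $\cW$ on $X'$ as in
\eqref{it:ineq} so that $ky\subset Y$.

Suppose that $\chi(X',\Lie\cN(U_L))=0$. By \eqref{eq:sha}, the connected group $ky$ is then
contained in $P(H^0(X',\cV))$. Let $Z$ be the identity component of its inverse image in
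$H^0(X',\cV)$, so that $P(Z)=ky$. For $\tau\in\operatorname{Gal}(L/K)$, the $k$-linear map
$\tau-1$ sends $Z$ into the intersection of $U(L)$ with a finite-dimensional $k$-subspace
of $L^m$. This intersection is finite and $Z$ is connected, so $\tau$ fixes $Z$ pointwise.
Hence $y\in P(K^m)$, a contradiction.
\end{proof}

\begin{rmk}
The elements of $Y$ define $U$-torsors that are trivial at every place, so
\eqref{eq:sha} expresses the defect as the dimension of a family of such torsors. For
torsors under groups of dimension one, see \cite{Dol22}.
\end{rmk}

\begin{thm}\label{thm:global}
Let $G$ be a wound affine $K$-group with maximal torus $T$. Let $w=\dim G-\dim T$ and
$a_v(T)=a(T_{K_v})$. Then
\[
  \deg\Lie\cN(G)\le w\,(g-1)-\frac12\sum_va_v(T).
\]
The group $G$ is unirational if and only if equality holds for $G_L$ for every finite
separable extension $L/K$.
\end{thm}

\begin{proof}
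Over a Galois splitting field of $T$, the bundle $\Lie\cN(T)$ becomes a subsheaf of the
Lie algebra of the N\'eron model of a split torus, which is a trivial bundle. The local
colengths are given by the theorem of Chai, Yu and de Shalit. Hence
$\deg\Lie\cN(T)=-\frac12\sum_va_v(T)$.

Fix a d\'evissage of $G$. Proposition \ref{prop:mult}, applied at every point, gives
\begin{equation}\label{eq:sum}
  \deg\Lie\cN(G)\le\deg\Lie\cN(T)+\sum_i\deg\Lie\cN(U_i/U_{i-1}).
\end{equation}
By Proposition \ref{prop:global} \eqref{it:ineq}, the sum over $i$ is at most $w\,(g-1)$.
This proves the inequality.

If $G$ is unirational, then so is each $G_{K_v}$, and every $\Theta_i$ is bijective by
Proposition \ref{prop:unirational}. Then \eqref{eq:sum} is an equality by Propositions
\ref{prop:mult} and \ref{prop:surj} and Lemma \ref{lem:vanishing}. The sum over $i$ is
$w\,(g-1)$ by Proposition \ref{prop:global} \eqref{it:eq}. The same applies to each $G_L$.

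Conversely, suppose that equality holds for each $G_L$. By \eqref{eq:sum} over $L$ and
Proposition \ref{prop:global} \eqref{it:ineq} and \eqref{it:strict}, every $\Theta_i$ is
bijective. Since $[K:K^p]=p$, the last part of the proof of Proposition
\ref{prop:unirational} shows that $G$ is unirational.
\end{proof}

\appendix

\section{Surjectivity of $p$-polynomials}

Let $K=k((t))$ again, and keep the notation of Section \ref{sec:principal}. The proof
below shows that the adjoint equation of $P$ has finitely many solutions. This is an
elementary counterpart of the fact that unirational wound unipotent groups have
\'etale duals \cite{OS23b}.

\begin{prop}\label{prop:appendix}
If $\Theta$ is bijective, then $P(K^m)=K$.
\end{prop}

\begin{proof}
Define the Cartier operator $\rho\colon K\to K$ by
$\rho\bigl(\sum_{i=0}^{p-1}t^iz_i^p\bigr)=z_{p-1}$, and let $\res(z)$ be the coefficient
of $t^{-1}$ in $z$. For $a,z\in K$, we have
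\begin{equation}\label{eq:cartier}
  \rho(a^pz)=a\rho(z),\qquad
  \res(z)=\res(\rho(z))^p,\qquad
  z=\sum_{i=0}^{p-1}t^i\rho(t^{p-1-i}z)^p.
\end{equation}
Let $M$ be the set of $z\in K$ such that
\begin{equation}\label{eq:adjoint}
  \sum_{i=0}^{n_j}\rho^i(a_{ji}z)=0\qquad\text{for }j=1,\dots,m.
\end{equation}
We will show that $M$ is finite, and that it would be infinite if $P(K^m)\ne K$.

For $e\ge0$, let $E_e$ be the set of operators $z\mapsto\rho^e(az)$ with $a\in K$. By
\eqref{eq:cartier}, it is a finite-dimensional $K$-vector space under multiplication on
the left. Put $E=E_0+\dots+E_{N-1}$. Any $a\in K$ can be written as
$\sum_jc_jb_j^{p^{n_j}}$, since $\Ptop$ is surjective. For $z\in M$, we then have
\[
  \rho^N(az)=\sum_j\rho^{N-n_j}\bigl(b_j\,\rho^{n_j}(c_jz)\bigr)
  =-\sum_j\sum_{i<n_j}\rho^{N-n_j+i}\bigl(b_j^{p^i}a_{ji}z\bigr).
\]
Thus every element of $E_N$ agrees on $M$ with an element of $E$. By the last identity
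in \eqref{eq:cartier}, every element of $E_e$ is a $K$-linear combination of $p$-th powers
of elements of $E_{e+1}$. Hence, if $\mu_1=\mathrm{id},\mu_2,\dots,\mu_n$ span $E$, there are
$\beta_{hl}\in K$ such that
\[
  \mu_h(z)=\sum_l\beta_{hl}\,\mu_l(z)^p\qquad(z\in M,\ 1\le h\le n).
\]
The system $Z_h=\sum_l\beta_{hl}Z_l^p$ has the identity as its Jacobian matrix, so it has
finitely many solutions. Therefore $M$ is finite.

Next we note that $K=P(K^m)+\Lambda_1$. Indeed, if $y\notin\Lambda_1$ and $\Ptop(x)=y$, then
$|y-P(x)|<|y|$ by Proposition \ref{prop:estimates} \eqref{it:large}, and we can iterate.
Let $\Lambda_0\subset\Lambda_1$ be a ball contained in $P(K^m)$. For a ball
$\Lambda\supset\Lambda_1$, let $D_\Lambda$ be the quotient of the algebraic group
$\Lambda/\Lambda_0$ by the image of $P(K^m)\cap\Lambda$, which is closed by Proposition
\ref{prop:estimates} \eqref{it:closed}. Then $D_\Lambda(k)=K/P(K^m)$. So the maps
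$D_{\Lambda_1}\to D_\Lambda$ are purely inseparable isogenies of smooth connected unipotent
groups. Suppose that $P(K^m)\ne K$, and choose a nonzero homomorphism
$\psi\colon D_{\Lambda_1}\to\Ga$. For each $\Lambda$, the homomorphism $\psi^{p^e}$ factors
through $D_\Lambda$ for large $e$.

An additive polynomial function $f$ on a finite-dimensional $k$-vector space can be
written uniquely as $\sum_if_i^{p^i}$ with linear forms $f_i$. Put $f^\natural=\sum_if_i$.
The operation $\natural$ is additive and satisfies $(f^p)^\natural=f^\natural$. Consequently,
$(f\circ h)^\natural=(f^\natural\circ h)^\natural$ for every homomorphism $h$ of vector groups.

For $\alpha\in k$, view $(\alpha\psi)^{p^e}$ as a function on $\Lambda/\Lambda_0$. The linear
forms $((\alpha\psi)^{p^e})^\natural$ do not depend on $e$ and are compatible as $\Lambda$
grows. They define a $k$-linear form on $K/\Lambda_0$, which is $y\mapsto\res(yz_\alpha)$ for
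a unique $z_\alpha\in K$. On $\Lambda_1$ this form is $\sum_i\alpha^{1/p^i}\psi_i$. Since
$\psi\ne0$, the additive map $\alpha\mapsto z_\alpha$ has finite kernel, and hence infinite
image.

Finally, $(\alpha\psi)^{p^e}$ vanishes on the image of $P$. So, on every quotient $A'/A$ of
lattices in $K^m$ with $P(A)\subset\Lambda_0$, the operation $\natural$ kills the function
\[
  x\longmapsto\res(P(x)z_\alpha)
  =\sum_j\sum_i\res\bigl(x_j\,\rho^i(a_{ji}z_\alpha)\bigr)^{p^i}.
\]
This says that $\sum_j\res\bigl(x_j\sum_i\rho^i(a_{ji}z_\alpha)\bigr)=0$ for all $x\in K^m$,
which is \eqref{eq:adjoint}. Hence every $z_\alpha$ lies in $M$, contradicting the
finiteness of $M$.
\end{proof}

\begin{thebibliography}{CGP15}

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[CGP15]{CGP15}
B.~Conrad, O.~Gabber and G.~Prasad,
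\emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Cha00]{Cha00}
C.-L.~Chai,
\emph{N\'eron models for semiabelian varieties: congruence and change of base field},
Asian J. Math. 4 (2000), 715--736.

\bibitem[CY01]{CY01}
C.-L.~Chai and J.-K.~Yu,
\emph{Congruences of N\'eron models for tori and the Artin conductor},
with an appendix by E.~de Shalit, Ann. of Math. (2) 154 (2001), 347--382.

\bibitem[DG70]{DG70}
M.~Demazure and P.~Gabriel,
\emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[DK02]{DK02}
L.~van den Dries and F.-V.~Kuhlmann,
\emph{Images of additive polynomials in $\mathbb{F}_q((t))$ have the optimal
approximation property}, Canad. Math. Bull. 45 (2002), 71--79.

\bibitem[Dol22]{Dol22}
I.~Dolgachev,
\emph{Integral models and torsors of inseparable forms of $\Ga$},
Michigan Math. J. 72 (2022), 209--242.

\bibitem[HN11]{HN11}
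L.~H.~Halle and J.~Nicaise,
\emph{Motivic zeta functions of abelian varieties, and the monodromy conjecture},
Adv. Math. 227 (2011), 610--653.

\bibitem[HN16]{HN16}
L.~H.~Halle and J.~Nicaise,
\emph{N\'eron models and base change}, Lecture Notes in Math. 2156, Springer, 2016.

\bibitem[LLR04]{LLR04}
Q.~Liu, D.~Lorenzini and M.~Raynaud,
\emph{N\'eron models, Lie algebras, and reduction of curves of genus one},
Invent. Math. 157 (2004), 455--518.

\bibitem[MS25]{MS25}
A.~Morin and T.~Suzuki,
\emph{Constructible tori over Dedekind schemes}, preprint, 2025.

\bibitem[Oes84]{Oes84}
J.~Oesterl\'e,
\emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$},
Invent. Math. 78 (1984), 13--88.

\bibitem[OS23a]{OS23a}
O.~Overkamp and T.~Suzuki,
\emph{Chai's conjectures on base change conductors}, arXiv:2310.01289.

\bibitem[OS23b]{OS23b}
O.~Overkamp and T.~Suzuki,
\emph{Existence of global N\'eron models beyond semi-abelian varieties},
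arXiv:2310.14567.

\bibitem[OV26]{OV26}
O.~Overkamp and I.~Vanni,
\emph{Unirational algebraic groups and tame ramification}, arXiv:2604.18436.

\bibitem[Ray82]{Ray82}
M.~Raynaud,
\emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France 110 (1982), 103--125.

\bibitem[Ros24]{Ros24}
Z.~Rosengarten,
\emph{Permawound unipotent groups}, Transform. Groups (2024).

\bibitem[Ser79]{Ser79}
J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[Ser88]{Ser88}
J.-P.~Serre,
\emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck,
\emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3},
Lecture Notes in Math. 305, Springer, 1973.

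\end{thebibliography}

\end{document}
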